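\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AG}{\Gamma_{\mathcal{A}}}
\newcommand{\EG}{\Gamma_{\mathcal{E}}}
\newcommand{\ep}{\varepsilon}

\title{Fusing pairs and fusing tuples in association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of relations in an association scheme fuses if merging it yields another association scheme. Van Dam, Koolen, and Xiong proved that a scheme is amorphic if the graph formed by its fusing pairs is connected and not a path. We determine all graphs that arise in this way: they are the disjoint unions of paths and cliques, except for the edgeless graph on two vertices. We also show that this graph is always isomorphic to its dual, and we characterize the schemes for which it is connected. Finally, for all $2\le t\le d-2$, we determine the maximum number of fusing $t$-tuples in a non-amorphic $d$-class scheme.

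\medskip
\noindent\emph{Keywords:} association schemes, amorphic, fusion schemes, strongly regular graphs

\noindent\emph{AMS subject classification:} 05E30
\end{abstract}

\section{Introduction}

Merging relations of an association scheme usually does not give an association scheme. The schemes for which it always does are called amorphic. They go back to Gol'fand, Ivanov, and Klin \cite{GIK}. With at least three classes, they are precisely the schemes whose relations are all strongly regular of Latin square type or all strongly regular of negative Latin square type \cite{GIK,IMY}. Strong regularity alone is not enough, as Van Dam \cite{D2,D3} showed by disproving a conjecture of Ivanov. A survey is given in \cite{vDM}.

Let $\R$ be a symmetric association scheme with non-trivial relations $A_1,\dots,A_d$. A subset $S$ of $[d]=\{1,\dots,d\}$ \emph{fuses} if we obtain an association scheme by merging the $A_i$ with $i\in S$ and leaving the other relations as they are. The fusing pairs are the edges of the \emph{fusing-relations graph} $\AG(\R)$ on $[d]$. The \emph{fusing-idempotents graph} $\EG(\R)$ is defined dually.

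These graphs were introduced by Van Dam, Koolen, and Xiong \cite{DKX}, whose main theorem says that $\R$ is amorphic if $\AG(\R)$ is connected and not a path. They deduced that more than $\binom{d-1}{2}$ fusing pairs force $\R$ to be amorphic. They also asked whether the two graphs can be non-isomorphic, and whether all components are paths or cliques. Xiong \cite{X} then considered triples. For $d\ge5$, he showed that $\R$ is amorphic if there are two pairs such that every triple containing one of them fuses, and in particular if all triples fuse.

Our aim is to remove the hypotheses from the theorem on pairs, and to obtain a sharp result for tuples of every size. Two known families show how many tuples can fuse in a non-amorphic scheme.

\begin{exam}\label{ex:wreath}
Let $d\ge4$. Join several copies of an amorphic $(d-1)$-class scheme by a complete multipartite relation. The resulting scheme has fusing-relations graph $K_{d-1}\sqcup K_1$ \cite[Example~2]{DKX}, and the $\binom{d-1}{t}$ subsets of size $t$ of the clique all fuse.
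\end{exam}

\begin{exam}\label{ex:almost}
Van Dam, Koolen, and Xiong \cite[Theorem~4.2 and Section~5.2]{DKX2} showed that for infinitely many $q$ there is a $3$-class scheme $\{I,A_1,A_2,B\}$ on $q^6$ vertices with the following properties. The graph $A_1$ is not strongly regular. The graph $B$ is strongly regular of Latin square type, and it decomposes into $q+1$ such graphs. Replacing $B$ by any decomposition into graphs of Latin square type gives an association scheme.

A decomposition of the complete graph into graphs of Latin square type is an amorphic scheme \cite[Theorem~3]{D3}, and unions of its relations are of the same type. So for every $d\ge4$ we can take $q$ large and write $B=A_3+\dots+A_d$, to obtain a non-amorphic scheme in which all subsets of $\{3,\dots,d\}$ and all sets containing $\{1,2\}$ fuse. It has at least $\binom{d-2}{t}+\binom{d-2}{t-2}$ fusing $t$-tuples.
\end{exam}

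Our first main result, Theorem~\ref{thm:components}, is that in every scheme the two graphs are isomorphic and each component is a path or a complete graph. This answers both questions above, and its connected case is the main theorem of \cite{DKX}. It is best possible, because every such graph other than $2K_1$ occurs (Theorem~\ref{thm:realization}). The excluded case of a path is covered by Theorem~\ref{thm:chain}: the schemes with a connected graph correspond to chains of strongly regular graphs with a common eigenvalue ratio.

Our second main result, Theorem~\ref{thm:tuples}, is that for $2\le t\le d-2$ a non-amorphic $d$-class scheme has at most
\[
\binom{d-2}{t}+\max\left\{\binom{d-2}{t-1},\binom{d-2}{t-2}\right\}
\]
fusing $t$-tuples. For each $d$ and $t$, one of the two examples attains this bound. The case $t=2$ is the bound of \cite{DKX}, and Xiong's theorem is a special case of Corollary~\ref{cor:sunflower}.

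The paper is arranged as follows. In Section~\ref{sec:pre}, we express fusion as an equality of two subspaces of the Bose-Mesner algebra, which is our main tool. We find the components of the fusing-relations graph in Section~\ref{sec:components}, treat the connected case in Section~\ref{sec:connected}, and construct schemes for all admissible graphs in Section~\ref{sec:realization}. Section~\ref{sec:complements} is about tuples that miss just two relations, and Section~\ref{sec:tuples} passes from these to all tuples. The dual results are in Section~\ref{sec:dual}. In Section~\ref{sec:final}, we answer a further question from \cite{DKX} and pose some problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Association schemes}

We refer to \cite{BBIT} for background. All schemes are symmetric, and we identify graphs with their adjacency matrices. Let $\R=\{A_0=I,A_1,\dots,A_d\}$ be a scheme on $v$ vertices, with Bose-Mesner algebra $\mathcal A$ and minimal idempotents $E_0=\frac1vJ,E_1,\dots,E_d$. Let $k_i$ be the valency of $A_i$ and $m_a$ the rank of $E_a$. The eigenmatrix $P$ is given by $A_iE_a=P_{ai}E_a$, and its \emph{principal part} is the submatrix indexed by $[d]\times[d]$. The scheme is \emph{primitive} if $A_1,\dots,A_d$ are connected.

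For $S\subseteq[d]$, we write $A_S$, $E_S$, $k_S$, and $m_S$ for the corresponding sums over $S$. For non-empty $S$ and $C$ we put
\[
x_S=A_S/k_S,\qquad y_C=E_C/m_C,
\]
and we abbreviate $x_{\{i\}}$ and $y_{\{a\}}$ to $x_i$ and $y_a$. With respect to the inner product $\langle M,N\rangle=\operatorname{tr}MN$, we have
\begin{equation}\label{eq:inner}
\langle x_S,x_T\rangle=\frac{v\,k_{S\cap T}}{k_Sk_T},\qquad
\langle y_C,y_D\rangle=\frac{m_{C\cap D}}{m_Cm_D}.
\end{equation}
For $M\in\mathcal A$, the coefficient of $A_i$ in $M$ is $\frac1v\langle M,x_i\rangle$, and the eigenvalue of $M$ on $E_a$ is $\langle M,y_a\rangle$.

\subsection{Fusions}

For partitions $\pi$ and $\rho$ of $[d]$, let
\begin{align*}
V_\pi&=\operatorname{span}\{x_i-x_j: i,j\text{ lie in the same part of }\pi\},\\
W_\rho&=\operatorname{span}\{y_a-y_b: a,b\text{ lie in the same part of }\rho\}.
\end{align*}
Then $\dim W_\rho=d-|\rho|$, and $W_\sigma\subseteq W_\rho$ if and only if $\sigma$ refines $\rho$. The same holds for the spaces $V_\pi$. If $S$ is a part of $\pi$ and all other parts are singletons, then we write $V_S$ and $W_S$ for $V_\pi$ and $W_\pi$. The following is a form of the Bannai-Muzychuk criterion \cite{B,Muz}.

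\begin{lemma}\label{lem:BM}
A partition $\pi$ of $[d]$ gives a fusion scheme if and only if $V_\pi=W_\rho$ for some partition $\rho$ of $[d]$. The non-trivial idempotents of the fusion scheme are then the $E_C$ with $C\in\rho$.
\end{lemma}

\begin{proof}
The orthogonal complement of $V_\pi$ in $\mathcal A$ is spanned by $I$ and the $A_S$ with $S\in\pi$. That of $W_\rho$ is spanned by $E_0$ and the $E_C$ with $C\in\rho$. The spaces of the second kind are precisely the subalgebras of $\mathcal A$ that contain $I$ and $J$.
\end{proof}

Thus $S$ fuses if and only if $V_S=W_\rho$ for some $\rho$. Dually, a set $C$ of idempotents \emph{fuses} if $W_C=V_\pi$ for some $\pi$. Singletons fuse trivially.

In particular, $\{i,j\}$ fuses if and only if $x_i-x_j$ is a multiple of some $y_a-y_b$. Note that $y_a-y_b$ is orthogonal to $I$ and $J$, and that it is orthogonal to $A_h$ precisely when $P_{ah}=P_{bh}$. Hence two rows of the principal part of $P$ differ in at least two columns, and $\{i,j\}$ fuses if and only if some two rows differ only in columns $i$ and $j$.

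The first claim of the next lemma is closely related to the contraction lemmas \cite[Lemma~5.1]{DKX} and \cite[Lemma~2.1]{X}.

\begin{lemma}\label{lem:union}
The union of two intersecting fusing sets fuses. If $Z\subseteq[d]$ is non-empty and does not fuse, and $t\ge2$, then $Z$ has at most $\binom{|Z|-1}{t}$ fusing subsets of size $t$.
\end{lemma}

\begin{proof}
If $V_S=W_\rho$, $V_T=W_\sigma$, and $S\cap T\ne\emptyset$, then $V_{S\cup T}=V_S+V_T=W_{\rho\vee\sigma}$, where $\rho\vee\sigma$ is the finest common coarsening of $\rho$ and $\sigma$. So $S\cup T$ fuses.

It follows that the maximal fusing subsets of $Z$ partition $Z$, into at least two parts. If one part has size $s$, then the number of fusing $t$-subsets is at most $\binom st+\binom{|Z|-s}{t}\le\binom{|Z|-1}{t}$.
\end{proof}

\subsection{Strongly regular graphs}

A graph is \emph{strongly regular} if it is a relation of a $2$-class scheme; see \cite{BvM}. If it has $v$ vertices and valency $\ell$, then it has two \emph{restricted} eigenvalues $\theta$ and $\tau$, that is, eigenvalues on the orthogonal complement of the all-ones vector. They satisfy
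\begin{equation}\label{eq:srg}
(\ell-\theta)(\ell-\tau)=v(\ell+\theta\tau).
\end{equation}
We do not assume that $\theta>\tau$. The graph is of \emph{Latin square type} if $v=n^2$, $\ell=s(n-1)$, and $\{\theta,\tau\}=\{n-s,-s\}$ for positive integers $n$ and $s$. It is of \emph{negative Latin square type} if this holds for negative integers.

\section{Paths and cliques}\label{sec:components}

It was observed in \cite[Lemma~3.1]{DKX} that the edges of $\AG(\R)$ and $\EG(\R)$ are in bijection. We first show that this bijection comes from an isomorphism. The combinatorial step is the one familiar from Whitney's theorem on line graphs \cite{W}.

\begin{lemma}\label{lem:iso}
The idempotents of $\R$ can be numbered in such a way that $\AG(\R)=\EG(\R)$, and that for every edge $\{i,j\}$ there is a non-zero real number $\lambda_{ij}=\lambda_{ji}$ with
\begin{equation}\label{eq:edge}
x_i-x_j=\lambda_{ij}(y_i-y_j).
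\end{equation}
\end{lemma}

\begin{proof}
To an edge $e=\{i,j\}$ of $\AG(\R)$ we assign the line spanned by $x_i-x_j$, and to an edge $\{a,b\}$ of $\EG(\R)$ the line spanned by $y_a-y_b$. By Lemma~\ref{lem:BM}, both graphs give the same set of lines. This defines a bijection $e\mapsto e'$ between the edge sets.

In either graph, two edges meet if and only if their lines are not orthogonal, and three distinct edges form a triangle if and only if their lines are linearly dependent. So the bijection and its inverse preserve both properties.

A set of at least two edges has a common vertex if and only if its edges pairwise meet and no three form a triangle. The maximal such sets are the sets of all edges at a vertex of degree at least $2$. We therefore obtain a bijection $i\mapsto i'$ between the vertices of degree at least $2$ of the two graphs, such that $i\in e$ if and only if $i'\in e'$. Then $e$ and $e'$ have equally many ends of degree $1$, and we match these. The remaining vertices are isolated, and we match them arbitrarily.
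\end{proof}

Unless stated otherwise, we use this numbering from now on, and we write $\Gamma=\Gamma(\R)$ for both graphs. If $S$ is a clique of $\Gamma$, then $V_S=W_S$ by \eqref{eq:edge}, so $S$ fuses. Likewise, if $\Gamma$ is complete, then $V_\pi=W_\pi$ for every $\pi$. Hence $\R$ is amorphic if and only if $\Gamma$ is complete, which is \cite[Theorem~3.2]{DKX}.

\begin{thm}\label{thm:components}
The fusing-relations graph and the fusing-idempotents graph of an association scheme are isomorphic, and each of their components is a path or a complete graph.
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:iso}. For the second, let $\{i,j\}$ and $\{i,l\}$ be distinct edges of $\Gamma$. Taking the inner product of the two equations \eqref{eq:edge} gives
\begin{equation}\label{eq:product}
\lambda_{ij}\lambda_{il}=vm_i/k_i.
\end{equation}
Subtracting them shows that if $\lambda_{ij}=\lambda_{il}$, then $x_j-x_l=\lambda_{ij}(y_j-y_l)$, so that $\{j,l\}$ is an edge.

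If $i$ has degree at least $3$, then \eqref{eq:product} forces all $\lambda_{ij}$ at $i$ to be equal. So the neighbors of $i$ are pairwise adjacent. If we add the equations \eqref{eq:edge} around a cycle, then the left-hand sides cancel. As the $y_i$ are linearly independent, $\lambda$ is constant along the cycle, and so $\Gamma$ has a triangle on three consecutive vertices of the cycle.

A component that is not a path is a cycle or has a vertex of degree at least $3$, so it contains a triangle. Let $K$ be a maximal clique containing this triangle. If some $w\notin K$ were adjacent to some $i\in K$, then $i$ would have degree at least $3$, and $K\cup\{w\}$ would be a clique. Thus $K$ is the whole component.
\end{proof}

\section{The connected case}\label{sec:connected}

By Theorem~\ref{thm:components}, $\Gamma$ is connected if and only if the relations can be ordered so that consecutive ones fuse. To describe these schemes, we use a variant of \cite[Lemma~2]{D3} in which the graphs are not assumed to commute.

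\begin{lemma}\label{lem:nested}
Let $B$ and $B'$ be strongly regular graphs on the same $v$ vertices, such that every edge of $B$ is an edge of $B'$. Let $B$ have valency $\ell$ and restricted eigenvalues $\theta,\tau$, and let $B'$ have valency $\ell'$ and restricted eigenvalues $\theta',\tau'$. Let $F$ be the projection onto the restricted $\theta$-eigenspace of $B$, and $G$ the projection onto the restricted $\tau'$-eigenspace of $B'$. Then $FG=0$ if and only if $\tau/\ell=\tau'/\ell'$.
\end{lemma}

\begin{proof}
Let $g$ be the rank of $G$. As a linear combination of $I$, $J$, and $B'$, the matrix $G$ is constant on the edges of $B'$. Hence $\langle B,G\rangle=\frac{\ell}{\ell'}\langle B',G\rangle=\frac{\ell}{\ell'}\tau'g$. On the other hand, $B=\tau I+\frac{\ell-\tau}{v}J+(\theta-\tau)F$ and $JG=0$. It follows that
\[
(\theta-\tau)\langle F,G\rangle=\ell g\left(\frac{\tau'}{\ell'}-\frac{\tau}{\ell}\right).
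\]
Finally, $\langle F,G\rangle=\operatorname{tr}\,(FG)^\top FG$ vanishes if and only if $FG=0$.
\end{proof}

\begin{thm}\label{thm:chain}
Let $d\ge3$, and let $A_1,\dots,A_d$ be non-empty graphs that partition the edges of the complete graph on $v$ vertices. Put $B_i=A_1+\dots+A_i$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\R=\{I,A_1,\dots,A_d\}$ is an association scheme, and $\{i,i+1\}$ fuses for all $i<d$.
\item[(ii)] There is a real number $\gamma$ such that for all $i<d$, the graph $B_i$ is strongly regular, say with valency $\ell_i$, and has $\gamma\ell_i$ as a restricted eigenvalue.
\end{enumerate}
In this case, $\R$ is amorphic if $(1-\gamma)^2=v\gamma^2$, and $\Gamma(\R)$ is a path otherwise.
\end{thm}

\begin{proof}
Assume (i). By \eqref{eq:edge}, we have $V_\pi=W_\pi$ for $\pi=\{[i],[d]\setminus[i]\}$. So $B_i$ is strongly regular, and its restricted eigenspaces have projections $E_{[i]}$ and $E_{[d]\setminus[i]}$. Let $\tau_i$ be the eigenvalue on the latter. Since $E_{[i]}E_{[d]\setminus[j]}=0$ for $i<j$, Lemma~\ref{lem:nested} shows that $\tau_i/\ell_i$ does not depend on $i$.

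Assume (ii). Put $\tau_i=\gamma\ell_i$, let $\theta_i$ be the other restricted eigenvalue of $B_i$, and let $F_i$ be the projection onto the restricted $\theta_i$-eigenspace. Put $E_0=\frac1vJ$, $F_0=0$, and $F_d=I-E_0$. By Lemma~\ref{lem:nested}, $F_iF_j=F_i$ for $i<j$. Hence $E_0$ and the matrices $E_i=F_i-F_{i-1}$, $i\in[d]$, are mutually orthogonal idempotents. They span an algebra of dimension at most $d+1$ that contains $I,A_1,\dots,A_d$. So $\R$ is a scheme with these minimal idempotents.

The graph $B_j$ has eigenvalue $\theta_j$ on $E_1,\dots,E_j$ and $\tau_j$ on $E_{j+1},\dots,E_d$. Thus both $x_i-x_{i+1}$ and $y_i-y_{i+1}$ are orthogonal to the hyperplane of $\mathcal A$ spanned by $I$, $J$, and the $B_j$ with $j\in[d-1]\setminus\{i\}$. Their inner products with $B_i$ are $v$ and $\theta_i-\tau_i$, so
\[
x_i-x_{i+1}=\frac{v}{\theta_i-\tau_i}\,(y_i-y_{i+1}).
\]
This proves (i).

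By Theorem~\ref{thm:components}, $\Gamma$ is complete if $\{1,3\}$ fuses, and it is a path otherwise. Adding the last equation for $i=1$ and $i=2$, we see that $\{1,3\}$ fuses if and only if $\theta_1-\tau_1=\theta_2-\tau_2$. Substituting $\tau_i=\gamma\ell_i$ in \eqref{eq:srg} gives
\[
(\theta_i-\tau_i)(1-\gamma+v\gamma)=\ell_i\big((1-\gamma)^2-v\gamma^2\big)-v.
\]
As $\ell_1\ne\ell_2$ and $v\neq0$, we have $\theta_1-\tau_1=\theta_2-\tau_2$ if and only if $(1-\gamma)^2=v\gamma^2$.
\end{proof}

The repeated wreath products of \cite[Example~3]{DKX} are the cases $\gamma=0$ and $\gamma=1$. For $d=3$ and $B_1$ a spread of Delsarte cliques in $B_2$, we recover the schemes of Haemers and Tonchev \cite{HT}. Both families are imprimitive, but primitive schemes can have arbitrarily long paths as well.

\begin{exam}\label{ex:denniston}
Let $d\ge3$ and $q=2^d$, and let $\varphi$ be an anisotropic quadratic form on $GF(q)^2$. Denniston \cite{Den} proved that for every additive subgroup $H$ of $GF(q)$, the set
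\[
\mathcal K_H=\{(1:\xi:\eta):\varphi(\xi,\eta)\in H\}
\]
meets each line of $PG(2,q)$ in $0$ or $|H|$ points. Join two vectors of $GF(q)^3$ if their difference spans a point of $\mathcal K_H$. This graph has valency $(q-1)|\mathcal K_H|$, and its restricted eigenvalues are the numbers $q|L\cap\mathcal K_H|-|\mathcal K_H|$, where $L$ is a line; see \cite{CK}. So it is strongly regular, and it has $-|\mathcal K_H|$ as a restricted eigenvalue.

Take subgroups $H_1\subset\dots\subset H_{d-1}$ of orders $2,4,\dots,2^{d-1}$. Their graphs $B_1,\dots,B_{d-1}$ satisfy (ii) with $\gamma=-1/(q-1)$ and $v=q^3$. Here $(1-\gamma)^2\ne v\gamma^2$, so we obtain a $d$-class scheme whose fusing-relations graph is the path $P_d$. The point set belonging to each relation contains a conic $\varphi=c$ with $c\ne0$, and hence spans the plane. So the scheme is primitive.
\end{exam}

\section{All graphs occur}\label{sec:realization}

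Let $\mathcal X$ and $\mathcal Y$ be schemes with relations $A_i$ and $A'_j$, and let $\mathcal X$ have $v$ vertices. The non-trivial relations of the wreath product $\mathcal Y\wr\mathcal X$ are the $I\otimes A_i$ and the $A'_j\otimes J$ with $i,j\ge1$. The principal part of its eigenmatrix is
\[
\begin{bmatrix}M_{\mathcal X}&0\\ K&vM_{\mathcal Y}\end{bmatrix},
\]
where $M_{\mathcal X}$ and $M_{\mathcal Y}$ are the principal parts for the factors, and each row of $K$ lists the valencies of $\mathcal X$.

\begin{lemma}\label{lem:wreath}
Suppose that $\mathcal X$ has at least two connected relations, or that $\mathcal Y$ is primitive with at least two classes. Then $\Gamma(\mathcal Y\wr\mathcal X)=\Gamma(\mathcal Y)\sqcup\Gamma(\mathcal X)$.
\end{lemma}

\begin{proof}
Pairs of rows from the same block row give exactly the fusing pairs of the two factors. So we must show that an upper row and a lower row differ in at least three columns. All row sums of $M_{\mathcal X}$ and $M_{\mathcal Y}$ equal $-1$, so the two rows differ in at least one column of each factor.

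They differ in the column of every connected relation of $\mathcal X$, because its valency is not a restricted eigenvalue. This settles the first case.

In the second case, suppose that they differ in just one column $j$ of $\mathcal Y$. Then a row of $M_{\mathcal Y}$ vanishes outside column $j$, and the corresponding idempotent is a linear combination of $I$ and $A'_j$. So the connected graph $A'_j$ has only two distinct eigenvalues. It is therefore complete, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:realization}
A graph with at least one vertex is the fusing-relations graph of an association scheme if and only if each of its components is a path or a complete graph, and it is not $2K_1$.
\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:components} and because every $2$-class scheme has graph $K_2$. For the converse we use three kinds of building blocks, each primitive with at least two classes.

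For $P_e$ with $e\ge3$, we take Example~\ref{ex:denniston}. For $K_e$ with $e\ge2$, we take the amorphic scheme of a large affine plane, and merge its parallel classes into $e$ groups of size at least $2$. For $eK_1$ with $e\ge3$, we take the $e$-class cyclotomic scheme on $GF(p)$, for a prime $p\equiv1\pmod{2e}$. Each column of its principal part consists of the $e$ Gaussian periods. These are distinct, because the primitive $p$-th roots of unity are linearly independent over $\mathbb Q$. So any two rows differ in $e\ge3$ columns, and no pair fuses.

By Lemma~\ref{lem:wreath}, taking the wreath product with a building block on the left adds the graph of that block as a disjoint part. This gives all admissible graphs in which the number of isolated vertices is not $1$ or $2$. If there is one isolated vertex, then we start the construction from a $1$-class scheme.

If there are two, then we do the same for the graph with one of them deleted. Since the graph is not $2K_1$, at least one block has been used, and the last block provides two connected relations. So Lemma~\ref{lem:wreath} allows us to finish with a $1$-class factor on the left.
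\end{proof}

\section{Complements of pairs}\label{sec:complements}

We now turn to larger tuples, beginning with those that miss only two relations. For the induction in Section~\ref{sec:tuples}, we need to work inside an arbitrary set $U\subseteq[d]$ of size $n\ge4$.

Let $\Delta_U$ be the graph on $U$ in which $i$ and $j$ are adjacent if $U\setminus\{i,j\}$ fuses. Call $i\in U$ \emph{removable} if $U\setminus\{i\}$ fuses. By Lemma~\ref{lem:union}, every vertex of degree at least $2$ in $\Delta_U$ is removable, and $U$ fuses as soon as it has two removable vertices.

Suppose that $U$ has two removable vertices, and let $V_U=W_\rho$. If $i$ is removable, then $V_{U\setminus\{i\}}=W_{\rho_i}$ is a hyperplane of $W_\rho$. So $\rho_i$ arises from $\rho$ by splitting one part $D_i$ into two parts $C$ and $D_i\setminus C$. By \eqref{eq:inner}, the orthogonal complement of this hyperplane in $V_U$ is spanned by $x_i-x_U$, and also by $y_C-y_{D_i}$. For distinct removable $i$ and $j$, we have
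\begin{equation}\label{eq:negative}
\langle x_i-x_U,x_j-x_U\rangle=-v/k_U\ne0.
\end{equation}
Hence all $D_i$ equal the same part $D$ of $\rho$. Moreover, $|D|\le n$ because $\dim W_\rho=n-1$.

Put $\kappa=\sqrt{vm_D/k_U}$. Since $y_{D\setminus C}-y_D$ is a negative multiple of $y_C-y_D$, we can name the two parts $C_i^+$ and $C_i^-$ so that
\begin{equation}\label{eq:removable}
x_i-x_U=\ep\kappa\,\alpha_i^\ep\,(y_{C_i^\ep}-y_D)\quad\text{with }\alpha_i^\ep>0,\text{ for both signs }\ep.
\end{equation}
We keep this notation whenever $U$ has two removable vertices.

\begin{lemma}\label{lem:signs}
Let $i$, $j$, and $l$ denote distinct removable vertices.
\begin{enumerate}
\item[(a)] $\alpha_i^\ep\alpha_j^\ep\ge1$, with equality if and only if $C_i^\ep\cap C_j^\ep=\emptyset$.
\item[(b)] $C_i^+\cap C_j^-\ne\emptyset$.
\item[(c)] If $\{i,j\}$ is an edge of $\Delta_U$, then $\alpha_i^\ep\alpha_j^\ep=1$ for some $\ep$. We fix such an $\ep$ and call it the sign of the edge.
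\item[(d)] Two edges $\{i,j\}$ and $\{j,l\}$ of $\Delta_U$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=C_i^\ep$ and $C'=C_j^\eta$. Substituting \eqref{eq:removable} in \eqref{eq:negative} gives
\[
\ep\eta\,\alpha_i^\ep\alpha_j^\eta\left(1-\frac{m_Dm_{C\cap C'}}{m_Cm_{C'}}\right)=1.
\]
For $\ep=\eta$ this proves (a), and for $\ep\ne\eta$ it proves (b).

For (c), let $V_{U\setminus\{i,j\}}=W_\sigma$. Then $\sigma$ refines both $\rho_i$ and $\rho_j$, and it has only two parts more than $\rho$. So one of the four sets $C_i^\ep\cap C_j^\eta$ is empty. By (b) we have $\ep=\eta$, and (a) applies.

For (d), suppose that $C_i^+\cap C_j^+=\emptyset$ and $C_j^-\cap C_l^-=\emptyset$. Then $C_i^+\subseteq C_j^-$ is disjoint from $C_l^-$, contrary to (b).
\end{proof}

Call a set $L$ of at least two removable vertices \emph{balanced} if there is a sign $\ep$ such that $\alpha_i^\ep=1$ for all $i\in L$. By (c) and (d), every clique of $\Delta_U$ with at least three vertices is balanced.

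\begin{lemma}\label{lem:balanced}
Let $L\subsetneq U$ be balanced with sign $\ep$, and write $C_i=C_i^\ep$ and $\lambda=\ep\kappa$. Then the sets $C_i$ with $i\in L$ are pairwise disjoint, the set $C_0=D\setminus\bigcup_{i\in L}C_i$ is non-empty, and
\[
x_i-x_U=\lambda(y_{C_i}-y_D)\quad(i\in L),\qquad x_{U\setminus L}-x_U=\lambda(y_{C_0}-y_D).
\]
If $|L|=n-1$, then $U$ is a clique of $\Gamma$.
\end{lemma}

\begin{proof}
Disjointness follows from Lemma~\ref{lem:signs}(a), and the first equation is \eqref{eq:removable}. Comparing squared norms in it gives $k_i/k_U=m_{C_i}/m_D$. Hence $m_{C_0}/m_D=k_{U\setminus L}/k_U>0$. Multiplying the first equation by $k_i/k_U$ and summing over $L$ gives the second.

If $|L|=n-1$, then we have partitioned $D$ into $n$ non-empty sets. As $|D|\le n$, these are singletons. So every $x_i-x_j$ with $i,j\in U$ is of the form $\lambda(y_a-y_b)$.
\end{proof}

The next result is the key to the induction. The count at the end of its proof is modelled on the proof of \cite[Theorem~4.1]{DKX}.

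\begin{prop}\label{prop:two}
If $U$ is not a clique of $\Gamma$, then $\Delta_U$ has at least two vertices of degree at most $1$.
\end{prop}

\begin{proof}
Let $N$ be the set of vertices of degree at least $2$, and suppose that $|N|\ge n-1$. All vertices of $N$ are removable. At most one edge leaves $N$, so the subgraph induced on $N$ has no isolated vertices and at most one vertex of degree $1$. Thus each of its components contains a cycle.

Consider one such component. All its edges have the same sign $\ep$. If $j$ has neighbors $i$ and $l$ on the cycle, then $\alpha_i^\ep\alpha_j^\ep=\alpha_j^\ep\alpha_l^\ep=1$ and $\alpha_i^\ep\alpha_l^\ep\ge1$, so $\alpha_j^\ep\le1$. The product over each edge is $1$, so $\alpha^\ep=1$ on the cycle, and then on the whole component.

Let $N^\ep$ be the union of the components of sign $\ep$. It is either empty, or balanced of size at least $3$. By Lemma~\ref{lem:signs}(a) and (b), the sets $C_i^+\cap C_j^-$ with $i\in N^+$ and $j\in N^-$ are non-empty and pairwise disjoint. Hence
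\[
|N^+|\,|N^-|\le|D|\le n\le|N^+|+|N^-|+1,
\]
which is impossible if both sets have size at least $3$. So $N$ is balanced. By Lemma~\ref{lem:balanced}, applied to $n-1$ vertices of $N$, the set $U$ is a clique of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:bigclique}
Let $w\in U$. If $U\setminus\{w\}$ is a clique of $\Gamma$ and $U$ is not, then no fusing set $S\subseteq U$ with $2\le|S|\le n-2$ contains $w$.
\end{lemma}

\begin{proof}
Put $K=U\setminus\{w\}$, suppose that $S$ contains $w$, and take distinct $i,j\in U\setminus S$. All non-empty subsets of $K$ fuse. By Lemma~\ref{lem:union}, so does $U\setminus\{i,j\}=(K\setminus\{i,j\})\cup S$. Thus $\{i,j,w\}$ is a triangle in $\Delta_U$, and Lemma~\ref{lem:balanced} gives
\[
x_i-x_j=\lambda(y_{C_i}-y_{C_j}),\qquad x_i-x_w=\lambda(y_{C_i}-y_{C_w}),
\]
with disjoint $C_i$, $C_j$, and $C_w$.

Since $\{i,j\}$ fuses, $C_i$ is a singleton. Since $V_K=W_K$, the partition $\rho_w$ has only one part that is not a singleton. This part is $D\setminus C_w\supseteq C_i\cup C_j$, so $C_w$ is a singleton too. Hence $\{i,w\}$ fuses. The component of $\Gamma$ containing $K$ has a triangle, so it is complete by Theorem~\ref{thm:components}. It contains $U$, which is a contradiction.
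\end{proof}

\begin{prop}\label{prop:base}
If $U$ is not a clique of $\Gamma$, then $\Delta_U$ has at most $1+\max\{n-2,\binom{n-2}{2}\}$ edges.
\end{prop}

\begin{proof}
If $n=4$, then $\Delta_U$ has as many edges as the subgraph of $\Gamma$ induced on $U$. By Theorem~\ref{thm:components}, there are at most $3$.

Let $n\ge5$, and suppose that $\Delta_U$ has more than $1+\binom{n-2}{2}$ edges. By Proposition~\ref{prop:two}, there are two vertices $u$ and $w$ of degree at most $1$. Then $L=U\setminus\{u,w\}$ must be a clique of $\Delta_U$, and $u$ must have a neighbor $i\in L$. As $|L|\ge3$, the set $L$ is balanced, and we use the notation of Lemma~\ref{lem:balanced}.

Let $\sigma$ arise from $\rho$ by splitting $D$ into $C_0$ and the $C_j$ with $j\in L$. Then
\[
V_{\{u,w\}}=\bigcap_{j\in L}V_{U\setminus\{j\}}=\bigcap_{j\in L}W_{\rho_j}=W_\sigma.
\]
So $\{u,w\}$ fuses, and $\sigma$ consists of one pair $\{a,b\}$ and singletons. Because $x_u-x_{\{u,w\}}$ is a non-zero multiple of $x_u-x_w$, we have
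\[
z:=x_u-x_U=\lambda(y_{C_0}-y_D)+\nu(y_a-y_b)\quad\text{for some }\nu\ne0.
\]
Write $z(c)=\langle z,y_c\rangle$ and $\beta=-\lambda/m_D$. Then $z(a)\ne z(b)$. The mean of $z(c)$ over a set $C$, with weights $m_c$, is $\langle z,y_C\rangle$. It equals $\beta$ for $C=C_j$ with $j\in L$, and it equals $\beta+\lambda/m_{C_0}\neq\beta$ for $C=C_0$.

Now $V_{U\setminus\{u,i\}}=W_{\rho'}$, where $\rho'$ arises from $\rho_i$ by splitting one part in two. As $z$ is orthogonal to this space, $z(c)$ is constant on the parts of $\rho'$. It is not constant on the part $D\setminus C_i$ of $\rho_i$, so this is the part that splits. Since $a$ and $b$ lie in a common part of $\rho_i$, they lie in $D\setminus C_i$, and $z(a)$ and $z(b)$ are the only values taken there.

As $|L|\ge3$, some $C_j$ with $j\in L\setminus\{i\}$ is a singleton. So one of the two values is $\beta$, say $z(b)=\beta$. The mean over $\{a,b\}$ then differs from $\beta$, so $\{a,b\}=C_0$, and all $C_j$ with $j\in L$ are singletons.

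It follows that $z+\lambda y_D$ is a linear combination of $y_a$ and $y_b$, whose coefficients sum to $\lambda$, and which is orthogonal to $y_b$. Thus $x_u-x_U=\lambda(y_a-y_D)$. Together with Lemma~\ref{lem:balanced}, this shows that $L\cup\{u\}$ is a clique of $\Gamma$. Since $\{u,w\}$ is an edge of $\Gamma$, Theorem~\ref{thm:components} implies that $U$ is a clique, a contradiction.
\end{proof}

\section{Tuples of every size}\label{sec:tuples}

For $2\le t\le n-2$, let
\[
\Phi(n,t)=\binom{n-2}{t}+\max\left\{\binom{n-2}{t-1},\binom{n-2}{t-2}\right\}.
\]
Then $\Phi(n,t)=\binom{n-1}{t}$ if $n\ge2t-1$, and $\Phi(n,t)=\binom{n-2}{t}+\binom{n-2}{t-2}$ if $n\le2t-1$.

\begin{thm}\label{thm:tuples}
Let $2\le t\le d-2$. A $d$-class association scheme with more than $\Phi(d,t)$ fusing $t$-tuples of relations is amorphic. For all such $d$ and $t$, there is a non-amorphic $d$-class scheme with exactly $\Phi(d,t)$ fusing $t$-tuples.
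\end{thm}

\begin{proof}
Fix $t$, and let $f(U)$ be the number of fusing $t$-subsets of $U$. We prove by induction on $n=|U|\ge t+2$ that $f(U)\le\Phi(n,t)$ whenever $U$ is not a clique of $\Gamma$. The bound in the theorem is the case $U=[d]$.

If $n=t+2$, then $f(U)$ is the number of edges of $\Delta_U$, and Proposition~\ref{prop:base} applies. So let $n\ge t+3$. If some $U\setminus\{w\}$ is a clique, then $f(U)=\binom{n-1}{t}\le\Phi(n,t)$ by Lemma~\ref{lem:bigclique}. We may thus assume that the induction hypothesis applies to every term in
\begin{equation}\label{eq:count}
(n-t)f(U)=\sum_{i\in U}f(U\setminus\{i\}).
\end{equation}

If $n\ge2t$, then $\Phi(n-1,t)=\binom{n-2}{t}$, and hence
\[
f(U)\le\frac{n}{n-t}\binom{n-2}{t}=\frac{n(n-1-t)}{(n-t)(n-1)}\binom{n-1}{t}<\binom{n-1}{t}.
\]

Now let $n\le2t-1$, and let $u$ be a vertex of degree at most $1$ in $\Delta_U$. At least $n-2$ of the $n-1$ sets $U\setminus\{u,j\}$ with $j\in U\setminus\{u\}$ do not fuse. By Lemma~\ref{lem:union},
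\begin{align*}
(n-1-t)f(U\setminus\{u\})&=\sum_{j\in U\setminus\{u\}}f(U\setminus\{u,j\})\\
&\le\binom{n-2}{t}+(n-2)\binom{n-3}{t}=(n-1-t)\binom{n-2}{t}.
\end{align*}
So $f(U\setminus\{u\})\le\binom{n-2}{t}$. By Proposition~\ref{prop:two}, there are two such vertices $u$. Using the induction hypothesis for the other $n-2$ terms of \eqref{eq:count}, we obtain
\begin{align*}
(n-t)f(U)&\le2\binom{n-2}{t}+(n-2)\left(\binom{n-3}{t}+\binom{n-3}{t-2}\right)\\
&=(n-t)\left(\binom{n-2}{t}+\binom{n-2}{t-2}\right).
\end{align*}
This completes the induction.

The bound is attained by Example~\ref{ex:wreath} if $d\ge2t-1$, and by Example~\ref{ex:almost} if $d\le2t-1$.
\end{proof}

Since $\Phi(d,t)<\binom dt$, we obtain the following. It was known for $t=2$ \cite{DKX} and $t=3$ \cite{X}.

\begin{cor}\label{cor:all}
Let $2\le t\le d-2$. A $d$-class association scheme is amorphic if and only if all $t$-tuples of its relations fuse.
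\end{cor}

The range cannot be extended to $t=d-1$. Indeed, all $(d-1)$-tuples fuse precisely when all relations are strongly regular, and this holds in the counterexamples to Ivanov's conjecture.

Far fewer tuples suffice if they are well placed. Call a set $K\subseteq[d]$ with $1\le|K|\le d-3$ a \emph{core} if $K\cup\{l\}$ fuses for all $l\in[d]\setminus K$. Xiong's main theorem \cite[Theorem~1.3]{X} is the case of two distinct cores of size $2$ in the next result.

\begin{cor}\label{cor:sunflower}
If an association scheme has a non-empty family of cores whose intersection has at most one element, then it is amorphic.
\end{cor}

\begin{proof}
Let $K$ be a core, and let $i,j\notin K$ be distinct. By Lemma~\ref{lem:union}, $[d]\setminus\{i,j\}$ fuses. So every vertex outside $K$ has degree at least $2$ in $\Delta_{[d]}$. Hence at most one vertex has degree less than $2$, and $\Gamma$ is complete by Proposition~\ref{prop:two}.
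\end{proof}

\section{Dualization}\label{sec:dual}

By Lemma~\ref{lem:iso}, the results on the fusing-relations graph hold equally for the fusing-idempotents graph. For tuples, note that \eqref{eq:inner} and the condition $V_\pi=W_\rho$ are unchanged if we exchange $x$ with $y$ and $k_i/v$ with $m_i$. These are the only properties of schemes that we used in Lemma~\ref{lem:union}, in Sections~\ref{sec:components} and~\ref{sec:complements}, and for the upper bound in Section~\ref{sec:tuples}. So all these arguments dualize.

The two extremal examples dualize too. A clique of $\Gamma$ fuses also as a set of idempotents. In Example~\ref{ex:almost}, so does every set containing $\{1,2\}$, because merging $E_1$ and $E_2$ gives an amorphic scheme. We thus have the following.

\begin{prop}
Theorem~\ref{thm:tuples} and Corollaries~\ref{cor:all} and~\ref{cor:sunflower} remain true for tuples of idempotents.
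\end{prop}

\section{Final remarks and problems}\label{sec:final}

It is also asked in \cite[Section~8]{DKX} whether two strongly regular relations of the same type, Latin square or negative Latin square, always fuse. The answer is no for both types. For negative Latin square type, this can be read off from the $4$-class scheme on $64$ vertices in \cite[Section~6.1]{DKX2}. Its relations of valencies $18$ and $27$ are of that type, but no two rows of the principal part agree in the other two columns. For Latin square type, we use a cyclotomic scheme over a Galois ring; see \cite{HKCSS} for the standard facts about these rings.

\begin{exam}
Let $R=GR(4,3)$, with Teichm\"uller set $\mathcal T$. The group $M=\pm(\mathcal T\setminus\{0\})$ has order $14$. Its non-zero orbits on $R$ are $2R\setminus\{0\}$ and four cosets $D_1,\dots,D_4$ of $M$ in the group of units. They define a symmetric $5$-class translation scheme.

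A character of $(R,+)$ of order $2$ has sum $7$ on $2R\setminus\{0\}$ and sum $-2$ on each $D_j$. A character of order $4$ has sum $-1$ on $2R\setminus\{0\}$ and sum $0$ on the units. Its sum on $\mathcal T$ is a Gaussian integer of norm $8$, because every unit is a difference of two elements of $\mathcal T$ in exactly one way. So its sum on $M$, and likewise on each $D_j$, is $-2\pm4$. The four sums add up to $0$, so one is $-6$ and three are $2$. Multiplication by units permutes the $D_j$ transitively, so each position of $-6$ occurs. Merging $D_1$ and $D_2$ therefore gives a scheme with
\[
P=\begin{bmatrix}
1&7&28&14&14\\
1&7&-4&-2&-2\\
1&-1&-4&2&2\\
1&-1&4&-6&2\\
1&-1&4&2&-6
\end{bmatrix}.
\]
The relations of valencies $7$ and $28$ are strongly regular of Latin square type. They do not fuse, because no two rows agree in the last two columns.
\end{exam}

The proofs of Theorem~\ref{thm:components} and of the upper bound in Theorem~\ref{thm:tuples} never use that valencies or ranks are integers. They therefore apply to symmetric table algebras with the standard trace, in line with a suggestion in \cite{DKX}.

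We end with two problems. The schemes that we constructed for Theorem~\ref{thm:realization} are mostly imprimitive. Which graphs occur for primitive schemes? Also, Theorem~\ref{thm:tuples} counts the fusions in which a single set of relations is merged. What is the largest total number of fusion schemes of a non-amorphic $d$-class scheme?

\end{document}
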